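\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Oda's conjecture for iterated blow-ups of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Oda's conjecture, in every dimension, for the toric varieties obtained from a product of projective spaces by repeatedly blowing up torus-fixed points. On these varieties, a line bundle of degree at least $2$ on all invariant curves has a Koszul section ring, and one of degree at least $p+1$ satisfies property $N_p$. The bounds depend neither on the dimension nor on the number of blow-ups.
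\end{abstract}

\maketitle

\section{Introduction}

Oda's question on projective normality \cite{Oda} is one of the central open problems about toric varieties. We begin with its statement. A lattice polytope $P\subseteq\mathbb{R}^n$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $\ZZ^n$. It has the \emph{integer decomposition property} if, for every $k\geq 1$, each lattice point of $kP$ is a sum of $k$ lattice points of $P$. Smooth polytopes correspond to ample line bundles on smooth projective toric varieties (see \cite{CLS} for this dictionary). What is now called Oda's conjecture predicts that they all have the integer decomposition property. In a form allowing two different polytopes, it says that
\begin{equation}\label{mult}
H^0(X,A)\otimes H^0(X,B)\longrightarrow H^0(X,A\otimes B)
\end{equation}
is surjective for any two ample line bundles on a smooth projective toric variety $X$.

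A standard way to produce complicated smooth polytopes is to cut off corners again and again. This is the simplest kind of the \emph{chiseling} that Bruns used to look for counterexamples \cite{Bruns}, and it is how smooth polytopes with negative Ehrhart coefficients were found \cite{CLNP}. Accordingly, we call a toric variety $X$ of dimension $n\geq2$ \emph{chiseled} if there is a chain
\begin{equation}\label{chain}
X=X_m\longrightarrow X_{m-1}\longrightarrow\cdots\longrightarrow X_0
\end{equation}
satisfying two conditions:
\begin{enumerate}
\item[(i)] $X_0$ is a product of projective spaces.
\item[(ii)] Each arrow is the blow-up of a torus-fixed point.
\end{enumerate}
The points may lie on earlier exceptional divisors, to any depth.

\bigskip

Our aim is to prove the conjecture for all chiseled varieties, together with statements about their syzygies. Write $\ell(L)$ for the least degree of a line bundle $L$ on a complete torus-invariant curve. For the line bundle of a polytope, this is the lattice length of a shortest edge. We show that if $X$ is chiseled, then:
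\begin{enumerate}
\item the map \eqref{mult} is surjective for all ample $A$ and $B$;
\item the section ring of $L$ is Koszul whenever $\ell(L)\geq2$;
\item $L$ satisfies Green's property $N_p$ whenever $\ell(L)\geq p+1$.
\end{enumerate}
We do not settle Oda's conjecture for arbitrary smooth toric varieties.

The earlier results that apply to all polytopes require positivity growing with $n$. For ample $L$, the power $L^k$ is projectively normal if $k\geq n-1$ and has a Koszul section ring if $k\geq n$ \cite{EW,BGT}, and it satisfies $N_p$ if $k\geq n-1+p$ \cite{HSS}. Edges of length at least $4n(n+1)$ also imply the integer decomposition property \cite{Gub}. With no extra positivity, \eqref{mult} is known to be surjective for surfaces \cite{Fak,HNPS}, for Picard number at most three \cite{Ikeda}, and for combinatorial products of simplices \cite{CLL}. Dimension three is the subject of the recent preprint \cite{dim3}, and smooth reflexive polytopes of dimension at most nine have quadratic triangulations \cite{CP}. If only the coordinate points of $\PP^n$ itself are blown up, the section rings are algebras of Veronese type, which are normal and Koszul \cite[Chapter 14]{Sturmfels}. Once infinitely near points are allowed, the Picard number and the minors of the matrix of facet normals become unbounded in each dimension.

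\bigskip

The paper is arranged as follows.

Section 2 concerns two model spaces, a product of projective spaces and the blow-up of $\mathbb{A}^n$ at the origin. Its main result is a vanishing theorem for direct images of line bundles on these models (Proposition~\ref{vanishing}).

In Section 3 we attach a complex of multiplication maps to any tree whose vertices are labeled by line bundles. A single edge, a path and a star correspond to statements (1), (2) and (3). We then separate this complex into pieces built from diagonal ideals and pieces with finite support (Lemma~\ref{pieces}).

Section 4 proves that the complex is exact in positive degrees by descending the chain \eqref{chain} one step at a time (Theorem~\ref{trees}). The three statements follow (Theorem~\ref{main}). Section 5 contains examples, and Section 6 applies the local version of the result to integrally closed monomial ideals.

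\bigskip

The proof combines several known ideas. Studying syzygies through partial diagonals on powers of a variety goes back to Green \cite{Green}; see also \cite{EL,IM}. We use Beilinson's resolution of the diagonal \cite{Bei}. The principle that regularity behaves well under products of ideals with finite cosupport appears in \cite{Chandler,Sidman}, and induction over infinitely near points is the method of Zariski and Lipman \cite{Lipman}. What has to be shown is that no positivity is lost in the induction, even though the chain may be arbitrarily long. This holds because the error terms at each step have finite support, and so have no higher cohomology. For centers of positive dimension that is no longer automatic, and our argument does not cover them.

\section{Point modifications and their direct images}

We work over $\CC$. From now on, $X$ and $Y$ denote smooth quasi-projective toric varieties of dimension $n\geq2$ whose fans have convex support of full dimension. We use the following standard fact about such varieties \cite[Theorems 6.3.12 and 9.2.3]{CLS}:
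\begin{equation}\label{demazure}
\text{if $\ell(L)\geq0$, then $L$ is globally generated and $H^p(L)=0$ for $p>0$.}
\end{equation}
Such a line bundle is called nef. If there is no complete invariant curve, we set $\ell(L)=\infty$.

We write $D^{\leq0}$ for the bounded complexes of sheaves, or of vector spaces, with no cohomology in positive degrees. This class is closed under extensions, cones and derived tensor products. An object of the derived category is \emph{built from} a collection of objects if it can be obtained from them by finitely many extensions. No further shifts are allowed.

\begin{definition}
A \emph{point modification} is a morphism $f:X\to Y$ that is a finite, possibly empty, composition of blow-ups of torus-fixed points.
\end{definition}

Such a morphism is an isomorphism over the complement of a finite subset of $Y$.

\begin{lemma}\label{basic}
Let $f:X\to Y$ be a point modification and $A$ a nef line bundle on $X$. Then:
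\begin{enumerate}
\item $H^p(Y,f_*A)=0$ for $p>0$.
\item $f_*A\cong\cI_Z\otimes L$, where $L$ is a line bundle and $Z\subseteq Y$ is a finite subscheme.
\item A complete invariant curve of $X$ is either contracted by $f$ or mapped with degree one onto an invariant curve of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{demazure} over the affine toric charts of $Y$ gives $R^pf_*A=0$ for $p>0$. Part 1 then follows from \eqref{demazure} on $X$.

The sheaf $f_*A$ is torsion-free of rank one, and is locally free outside a finite set. Since $Y$ is smooth, its double dual $L$ is a line bundle. This gives part 2.

For part 3, suppose that the curve is not contracted. Its cone is then contained in an $(n-1)$-dimensional cone of the fan of $Y$. The two cones span the same hyperplane, so $f$ identifies the corresponding one-dimensional orbits.
\end{proof}

\begin{definition}
A \emph{model} is a variety $Y$ with a morphism $\rho:Y\to\PP$ of one of the following two kinds:
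\begin{enumerate}
\item[(a)] $Y=\PP=\PP^{n_1}\times\cdots\times\PP^{n_s}$, and $\rho$ is the identity.
\item[(b)] $Y$ is the blow-up of $\mathbb{A}^n$ at the origin, viewed as the total space of $\cO(-1)$ over $\PP=\PP^{n-1}$. In this case $s=1$ and $n_1=n-1$.
\end{enumerate}
\end{definition}

For $J=(j_1,\dots,j_s)\in\ZZ^s$, we write $\cO(J)$ for the pullback to $Y$ of the corresponding line bundle on $\PP$. We put $|J|=\sum j_t$ and $\one=(1,\dots,1)$. Every complete invariant curve of $Y$ maps isomorphically to a line in one factor of $\PP$. By Lemma~\ref{basic}, for a point modification $f:X\to Y$ and a complete invariant curve $C\subseteq X$, we therefore have
\begin{equation}\label{degree}
0\leq f^*\cO(J)\cdot C\leq\max_t j_t\qquad\text{for } J\in\ZZ_{\geq0}^s.
\end{equation}

Recall that a sheaf $G$ on a projective space is \emph{$r$-regular} if $H^p(G(r-p))=0$ for all $p>0$. In that case $G$ is also $(r+1)$-regular, and $G(r)$ is globally generated. The tensor product of an $r$-regular and an $r'$-regular vector bundle is $(r+r')$-regular. For these facts see \cite[Section 1.8]{Laz}.

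Call a vector bundle on a model $Y$ \emph{mild} if it has the form $\rho^*(E_1\boxtimes\cdots\boxtimes E_s)$, with each $E_t$ a $1$-regular vector bundle on $\PP^{n_t}$. By Bott's formula, the bundle
$$\Omega_J=\rho^*\bigl(\Omega^{j_1}(j_1)\boxtimes\cdots\boxtimes\Omega^{j_s}(j_s)\bigr)$$
is mild for every $J\in\ZZ_{\geq0}^s$. So is $\Omega_J\otimes\cO(\one)$.

\begin{lemma}\label{diagonal}
For a model $Y$, the ideal sheaf $\cI_\Delta$ of the diagonal in $Y\times Y$ is built from objects
$$\bigl(\cO(-J)\boxtimes E\bigr)[q],$$
where $J\in\ZZ_{\geq0}^s$, the bundle $E$ is mild, and $q\geq\max(|J|-1,0)$.
\end{lemma}

\begin{proof}
Let $W=Y\times_{\PP}Y$. Take the tensor product of the Beilinson resolutions of the diagonals of the factors of $\PP$, and pull it back by the flat map $\rho\times\rho$. The result is a finite resolution of $\cO_W$ whose $i$th term is $\bigoplus_{|J|=i}\cO(-J)\boxtimes\Omega_J$. Thus $\cI_W$ is built from the objects $(\cO(-J)\boxtimes\Omega_J)[|J|-1]$ with $J\neq0$. In case (a) we have $W=\Delta$, and we are done.

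In case (b), $\Delta$ is the divisor in $W$ on which the two tautological sections of $\cO(-1)$ agree. Hence there is an exact sequence
$$0\to\cI_W\to\cI_\Delta\to\bigl(\cO\boxtimes\cO(1)\bigr)|_W\to0.$$
By the same resolution, the last term is built from the objects $\bigl(\cO(-J)\boxtimes(\Omega_J\otimes\cO(1))\bigr)[|J|]$ with $J\geq0$.
\end{proof}

The next result supplies exactly the vanishing that these objects call for.

\begin{prop}\label{vanishing}
Let $f:X\to Y$ be a point modification of a model. Let $E^{(1)},\dots,E^{(c)}$ be mild bundles, where $c\geq0$, and let $J\in\ZZ_{\geq0}^s$. Put $\epsilon=0$ if $J=0$, and $\epsilon=1$ otherwise. If $A$ is a line bundle on $X$ with $\ell(A)\geq c+\epsilon$, then
$$H^p\bigl(Y,\ f_*A\otimes\cO(-J)\otimes E^{(1)}\otimes\cdots\otimes E^{(c)}\bigr)=0$$
for all $p>\max(|J|-1,0)$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic} we can write $f_*A=\cI_Z\otimes\cO(a)$, with $a\in\ZZ^s$ and $Z$ finite. The bundle $A\otimes f^*\cO(-(c+\epsilon)\one)$ is nef by \eqref{degree}, and hence globally generated. So $\cO(a-(c+\epsilon)\one)$ is globally generated outside a finite set, and it has nonnegative degree on every complete curve. This shows that $a_t\geq c+\epsilon$ for all $t$.

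Set
$$G=\cO(a-J)\otimes E^{(1)}\otimes\cdots\otimes E^{(c)},$$
so that the sheaf in the statement is $\cI_Z\otimes G$. We have $G=\rho^*(G_1\boxtimes\cdots\boxtimes G_s)$, where $G_t$ is $(c-a_t+j_t)$-regular, and therefore $(j_t-\epsilon)$-regular. For every $k\geq0$, it follows that $H^p(G_t(k))=0$ when $p>\max(j_t-2,0)$. Using the K\"unneth formula in case (a), and $\rho_*\cO_Y=\bigoplus_{k\geq0}\cO(k)$ in case (b), we obtain
\begin{equation}\label{ambient}
H^p(Y,G)=0\qquad\text{for } p>\max(|J|-2,0).
\end{equation}
Because $Z$ is finite, $H^p(\cI_Z\otimes G)\cong H^p(G)$ for $p\geq2$. This proves the proposition for $p\geq2$.

The case $p=1$ arises only when $|J|\leq1$. Then $H^1(G)=0$ by \eqref{ambient}, and we must show that $H^0(G)\to H^0(G|_Z)$ is onto. Let $N=\cO(a-J-c\one)$. Since $|J|=\epsilon$, the bundle $A\otimes f^*\cO(-J-c\one)$ is nef by \eqref{degree}. Its direct image is $\cI_Z\otimes N$, so $H^1(\cI_Z\otimes N)=0$ by Lemma~\ref{basic}. Thus $H^0(N)\to H^0(N|_Z)$ is onto.

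Each $E^{(i)}\otimes\cO(\one)$ is globally generated, so there is a surjection $N^{\oplus r}\to G$ for some $r$. As $Z$ is affine, the composite
$$H^0(N)^{\oplus r}\to H^0(N|_Z)^{\oplus r}\to H^0(G|_Z)$$
is onto. It factors through $H^0(G)$, which finishes the proof.
\end{proof}

\section{Multiplication complexes coming from trees}

In this section $f:X\to Y$ is any point modification, and $Y$ need not be a model. Let $\Gamma$ be a finite tree with vertex set $V$ and edge set $E(\Gamma)$. Suppose that a nef line bundle $A_v$ on $X$ is given for each $v\in V$.

We identify a subtree $b$ with its set of vertices, and put $A_b=\bigotimes_{v\in b}A_v$. For $S\subseteq E(\Gamma)$, the connected components of the forest $(V,S)$ are called the \emph{blocks} of $S$. For an edge $e$, let $\Delta_e\subseteq Y^V$ be the locus where the coordinates at the two ends of $e$ agree, and let $\cI_e$ be its ideal sheaf. Put $\Delta_S=\bigcap_{e\in S}\Delta_e$.

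Let $\delta_b:Y\to Y^b$ be the diagonal embedding. We define a sheaf on $Y^V$ by
$$\cF_S=\mathop{\boxtimes}_{b}\ \delta_{b*}f_*A_b,$$
where $b$ runs over the blocks of $S$. Since $\Gamma$ is a tree, an edge $e\notin S$ joins two different blocks $b$ and $b'$. The multiplication $f_*A_b\otimes f_*A_{b'}\to f_*A_{b\cup b'}$ then gives a map
\begin{equation}\label{edgemap}
\cF_S\longrightarrow\cF_S\otimes\cO_{\Delta_e}\longrightarrow\cF_{S\cup\{e\}}.
\end{equation}
These maps form a commutative cube.

\begin{definition}
Let $\cC(\Gamma,f)$ be the total complex of this cube, with $\bigoplus_{|S|=p}\cF_S$ in degree $p$. Let $K(\Gamma,X)$ be its complex of global sections, so that
$$K^p(\Gamma,X)=\bigoplus_{|S|=p}\ \bigotimes_{b\text{ a block of }S}H^0(X,A_b).$$
\end{definition}

The complex $K(\Gamma,X)$ does not depend on $f$. When $\Gamma$ is a single edge, it is the map \eqref{mult}. The sheaves $\cF_S$ have no higher cohomology, by Lemma~\ref{basic} and the K\"unneth formula. Therefore
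\begin{equation}\label{global}
K(\Gamma,X)\cong R\Gamma\bigl(Y^V,\cC(\Gamma,f)\bigr),
\end{equation}
where $R\Gamma$ denotes derived global sections.

The first map in \eqref{edgemap} is controlled by the diagonal of $Y$, and the second is an isomorphism wherever $f$ is. The following lemma separates the two contributions.

\begin{lemma}\label{pieces}
There are bounded complexes of coherent sheaves $\cT_b$ on $Y^b$, each depending only on $f$ and the labeled subtree $b$, with the following properties.
\begin{enumerate}
\item If $b=\{v\}$, then $\cT_b=f_*A_v$.
\item If $|b|\geq2$, then the cohomology of $\cT_b$ is supported at the finitely many points $(y,\dots,y)$ such that $f$ is not an isomorphism over a neighborhood of $y$.
\item For $S\subseteq E(\Gamma)$, put
$$\cU_S=\Bigl(\mathop{\boxtimes}_{b\text{ a block of }S}\cT_b\Bigr)\otimes^{\mathbf{L}}\bigotimes_{e\notin S}{}^{\mathbf{L}}\ \cI_e.$$
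Then there is a distinguished triangle $\cC'\to\cC(\Gamma,f)\to\cT_\Gamma\to\cC'[1]$ in which $\cC'$ is built from the $\cU_S$ with $S\neq E(\Gamma)$. In particular, since $\cT_\Gamma=\cU_{E(\Gamma)}$, the complex $\cC(\Gamma,f)$ is built from all the $\cU_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Y$ is smooth and quasi-projective, $\cO_\Delta$ has a bounded resolution $\cB$ by vector bundles on $Y\times Y$ with $\cB^0=\cO$. For each edge $e$, order its ends, and let $\cB_e$ be the corresponding pullback of $\cB$ to $Y^V$. We have maps of complexes $\cO\to\cB_e\to\cO_{\Delta_e}$.

For a function $\varphi:E(\Gamma)\to\{0,1,2\}$, set
$$D(\varphi)=\cF_{\varphi^{-1}(2)}\otimes\bigotimes_{\varphi(e)=1}\cB_e.$$
Raising $\varphi(e)$ from $0$ to $1$ gives a map induced by $\cO\to\cB_e$. Raising it from $1$ to $2$ gives a map induced by
\begin{equation}\label{second}
\cF_S\otimes\cB_e\to\cF_S\otimes\cO_{\Delta_e}\to\cF_{S\cup\{e\}}.
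\end{equation}
These maps form a strictly commutative diagram of complexes. The part of it on which $\varphi$ takes only the values $0$ and $2$ is the cube defining $\cC(\Gamma,f)$.

Define $\cT_\Gamma$ to be the total complex of the cube on which $\varphi$ takes only the values $1$ and $2$, with the initial corner unshifted. Define $\cT_b$ by the same construction applied to $b$. Part 1 is then clear.

For part 2 we may assume that $b=\Gamma$. The total complex of a cube is acyclic if all the maps in one direction are quasi-isomorphisms. Outside $\Delta_e$, both the source and the target of \eqref{second} are acyclic, so $\cT_\Gamma$ is acyclic there.

It remains to consider a point $(y,\dots,y)$ such that $f$ is an isomorphism near $y$. Near this point, each $\cF_S$ is the restriction to $\Delta_S$ of one fixed line bundle. For $e\notin S$, the map $\Delta_S\to Y\times Y$ given by the ends of $e$ is the projection from a power of $Y$ onto two different factors, so it is flat. Hence \eqref{second} is a quasi-isomorphism near the point. It remains one after tensoring with the other $\cB_{e'}$, and part 2 follows.

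For part 3, consider any maps of complexes $D_0\xrightarrow{\alpha}D_1\xrightarrow{\beta}D_2$. Form the total complex of
$$D_0\oplus D_1\longrightarrow D_1\oplus D_2,\qquad(x_0,x_1)\longmapsto(\alpha x_0-x_1,\ \beta x_1).$$
It has the subcomplex $[D_0\to D_1]$, with quotient $[D_1\to D_2]$. It also receives a natural quasi-isomorphism from $[D_0\to D_2]$, given by $x_0\mapsto(x_0,\alpha x_0)$ and $x_2\mapsto(0,x_2)$.

Apply this construction to $D$ in the direction of each edge in turn. We get a complex quasi-isomorphic to $\cC(\Gamma,f)$, with a filtration whose graded pieces are indexed by the subsets $S\subseteq E(\Gamma)$. The piece indexed by $S$ is the total complex of the cube where $\varphi(e)\in\{1,2\}$ for $e\in S$ and $\varphi(e)\in\{0,1\}$ for $e\notin S$. The piece with $S=E(\Gamma)$ is the top quotient.

The piece indexed by $S$ is the tensor product of $\boxtimes_b\cT_b$ with the complexes $[\cO\to\cB_e]$ for $e\notin S$. Each of the latter is a bounded complex of vector bundles that is isomorphic to $\cI_e$ in the derived category. So this piece is $\cU_S$.
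\end{proof}

\begin{corollary}\label{amplitude}
The complexes above satisfy the following:
\begin{enumerate}
\item If $f$ is the identity, then $\cC(\Gamma,f)\in D^{\leq0}$.
\item If $\cC(b,f)\in D^{\leq0}$ for every subtree $b$, then $\cT_b\in D^{\leq0}$ for every subtree $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
In part 1, $\cT_b$ is acyclic whenever $|b|\geq2$. Thus $\cC(\Gamma,f)\cong\cU_\emptyset$, which is a derived tensor product of sheaves.

For part 2 we use induction on $|b|$, the case $|b|=1$ being clear. Apply Lemma~\ref{pieces} to the tree $b$. The pieces from which $\cC'$ is built involve only smaller subtrees, so $\cC'\in D^{\leq0}$. Then $\cT_b$ is the cone of a map between two objects of $D^{\leq0}$.
\end{proof}

\section{Proof of the main theorem via blow-downs}

We now show that $K(\Gamma,X)$ has no cohomology in positive degrees, under a positivity condition that depends only on the tree.

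\begin{definition}
The labeling $(A_v)_{v\in V}$ of $\Gamma$ is \emph{admissible} if $\ell(A_v)\geq\deg(v)$ for every $v$, where $\deg(v)$ is the number of edges at $v$.
\end{definition}

Admissibility is preserved on passing to a subtree. It is also preserved on restricting the bundles to the preimage of an affine toric chart.

\subsection{A single step}
The following proposition passes from sheaves on a model to global sections. We will apply it once for each blow-up in \eqref{chain}, and once more for $X_0$.

\begin{prop}\label{step}
Let $f:X\to Y$ be a point modification of a model, and let $(A_v)$ be admissible. If $\cC(b,f)\in D^{\leq0}$ for every subtree $b$ of $\Gamma$, then $K(\Gamma,X)\in D^{\leq0}$.
\end{prop}

\begin{proof}
By \eqref{global} and Lemma~\ref{pieces}, it is enough to show that $R\Gamma(Y^V,\cU_S)\in D^{\leq0}$ for each $S\subseteq E(\Gamma)$.

Choose a root of $\Gamma$, so that every edge joins a child to its parent. For each $e\notin S$, apply Lemma~\ref{diagonal} to $\cI_e$, taking the child as the first factor. It then suffices to treat the object obtained from $\cU_S$ by replacing each $\cI_e$ with the pullback of some
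$$\bigl(\cO(-J_e)\boxtimes E_e\bigr)[q_e],\qquad q_e\geq\max(|J_e|-1,0).$$
Here $\cO(-J_e)$ sits on the child and the mild bundle $E_e$ sits on the parent. By the K\"unneth formula, the derived global sections of this object are
\begin{equation}\label{kunneth}
\Bigl(\bigotimes_{b\text{ a block of }S}R\Gamma(Y^b,\cT_b\otimes G_b)\Bigr)\Bigl[\sum_{e\notin S}q_e\Bigr],
\end{equation}
where $G_b$ is the tensor product of the vector bundles sitting on the vertices of $b$.

Each block $b$ not containing the root has exactly one edge $e\notin S$ leaving it in the direction of the root. Put $q_b=q_e$ for this edge, and put $q_b=0$ for the block containing the root. Every edge outside $S$ arises in this way from exactly one block, so $\sum_bq_b=\sum_{e\notin S}q_e$. To see that \eqref{kunneth} lies in $D^{\leq0}$, we only need to check that the factor indexed by $b$ has no cohomology above degree $q_b$. There are three cases.

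Case 1: $|b|\geq2$. By Corollary~\ref{amplitude} and Lemma~\ref{pieces}, the complex $\cT_b\otimes G_b$ lies in $D^{\leq0}$ and its cohomology sheaves have finite support. Hence its hypercohomology vanishes in positive degrees. This is enough because $q_b\geq0$.

Case 2: $b=\{v\}$, where $v$ is the root. Then $\cT_b=f_*A_v$, and $G_b$ is a tensor product of $\deg(v)$ mild bundles. Proposition~\ref{vanishing} applies with $c=\deg(v)$ and $J=0$, and gives vanishing in positive degrees.

Case 3: $b=\{v\}$, where $v$ is joined to its parent by an edge $e$. Then $\cT_b=f_*A_v$, and $G_b$ is the tensor product of $\cO(-J_e)$ with $\deg(v)-1$ mild bundles. Proposition~\ref{vanishing} applies with $c=\deg(v)-1$ and $J=J_e$. It gives vanishing above degree $\max(|J_e|-1,0)\leq q_b$.
\end{proof}

\subsection{Descending the chain}
For use in Section 6, we also allow the chain to end at affine space.

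\begin{thm}\label{trees}
Let $X\to X_0$ be a point modification, where $X_0$ is a product of projective spaces or $\mathbb{A}^n$. For every tree $\Gamma$ with an admissible labeling, $H^p(K(\Gamma,X))=0$ for all $p>0$.
\end{thm}

\begin{proof}
Factor the morphism as in \eqref{chain}, and let $f_j:X\to X_j$ be the composite. We claim that for $0\leq j\leq m$,
\begin{equation}\label{claim}
\cC(\Gamma,f_j)\in D^{\leq0}\quad\text{for every admissibly labeled tree }\Gamma.
\end{equation}
For $j=m$ this is part 1 of Corollary~\ref{amplitude}. Assume \eqref{claim} for some $j\geq1$, and let $x\in X_{j-1}$ be the point blown up in $X_j$. We prove \eqref{claim} for $j-1$ by induction on $|V|$. There is nothing to prove if $|V|=1$. Otherwise, we check the claim near each closed point $(y_v)\in X_{j-1}^V$.

Suppose first that the $y_v$ are not all equal. Then the point lies outside $\Delta_e$ for some edge $e$, and the sheaves $\cF_S$ with $e\in S$ vanish near it. Let $\Gamma_1$ and $\Gamma_2$ be the two trees obtained by deleting $e$. Near the point, the complex is $\cC(\Gamma_1,f_{j-1})\boxtimes\cC(\Gamma_2,f_{j-1})$, which lies in $D^{\leq0}$ by induction on $|V|$.

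Suppose next that all $y_v$ equal a point $y\neq x$. The map $X_j\to X_{j-1}$ is an isomorphism over a neighborhood of $y$. So the complex agrees near the point with $\cC(\Gamma,f_j)$, which lies in $D^{\leq0}$.

Finally, suppose that all $y_v$ equal $x$. Let $U\cong\mathbb{A}^n$ be the affine toric chart with fixed point $x$, and let $Y\subseteq X_j$ and $X_U\subseteq X$ be its preimages. Then $Y$ is a model of kind (b), and $X_U\to Y$ is a point modification. By \eqref{claim} for $j$, the hypothesis of Proposition~\ref{step} holds, so $K(\Gamma,X_U)\in D^{\leq0}$. But $K(\Gamma,X_U)$ is the complex of sections of $\cC(\Gamma,f_{j-1})$ over the affine open set $U^V$. Therefore $\cC(\Gamma,f_{j-1})$ is exact in positive degrees on $U^V$. This proves \eqref{claim}.

If $X_0=\mathbb{A}^n$, the theorem follows by taking global sections in \eqref{claim} for $j=0$. If $X_0$ is a product of projective spaces, it follows by applying Proposition~\ref{step} to $f_0$.
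\end{proof}

\subsection{Edges, paths and stars}
A graded algebra $R$ with $R_0=\CC$ is \emph{Koszul} if $\operatorname{Tor}^R_i(\CC,\CC)_r=0$ for $i\neq r$. A very ample line bundle $L$ satisfies $N_p$ if its section ring is generated in degree one and, for $1\leq i\leq p$, the $i$th term of the minimal free resolution of that ring over $\operatorname{Sym}H^0(L)$ is generated in degree $i+1$. Ample line bundles on smooth projective toric varieties are very ample \cite[Theorem 6.1.15]{CLS}.

Three choices of tree now give the main theorem.

\begin{thm}\label{main}
Let $X$ be a chiseled toric variety of any dimension.
\begin{enumerate}
\item For all ample line bundles $A$ and $B$, the map \eqref{mult} is surjective. In particular, every lattice polytope whose normal fan is the fan of $X$ has the integer decomposition property.
\item If $\ell(L)\geq2$, then $R=\bigoplus_{k\geq0}H^0(X,L^k)$ is Koszul.
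\item If $p\geq0$ and $\ell(L)\geq p+1$, then $L$ satisfies $N_p$.
\end{enumerate}
\end{thm}

\begin{proof}
For part 1, apply Theorem~\ref{trees} to a single edge labeled by $A$ and $B$. The statement about polytopes follows by taking $A=L$ and $B=L^{k-1}$, and using induction on $k$.

For part 2, let $\Gamma$ be a path with $r$ vertices, all labeled by $L$. This labeling is admissible. The sets $S$ of $r-i$ edges correspond to the compositions $r=k_1+\cdots+k_i$ with positive parts, so
$$K^{r-i}(\Gamma,X)=\bigoplus_{k_1+\cdots+k_i=r}R_{k_1}\otimes\cdots\otimes R_{k_i}.$$
The differential multiplies adjacent factors. Thus $K(\Gamma,X)$ is isomorphic to the degree $r$ part of the normalized bar complex of $R$, and
$$\operatorname{Tor}^R_i(\CC,\CC)_r\cong H^{r-i}(K(\Gamma,X)).$$
This group vanishes for $i<r$ by Theorem~\ref{trees}, and it vanishes trivially for $i>r$.

For part 3, let $M_L$ be the kernel of the evaluation map $H^0(L)\otimes\cO_X\to L$. By \cite[Lemma 1.6]{EL}, a very ample line bundle with $H^1(L^k)=0$ for all $k\geq1$ satisfies $N_p$ provided that
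$$H^1\bigl(X,\ {\textstyle\bigwedge^q}M_L\otimes L^k\bigr)=0\qquad\text{for } 1\leq q\leq p+1\text{ and }k\geq1.$$
Let $\Gamma$ be a star with $q$ leaves labeled by $L$ and with center labeled by $L^k$. This is admissible, since $\ell(L^k)\geq p+1\geq q$. Then $K(\Gamma,X)$ is the complex of global sections of
$$[H^0(L)\otimes\cO_X\to L]^{\otimes q}\otimes L^k.$$
This is a resolution of $M_L^{\otimes q}\otimes L^k$, and its terms have no higher cohomology by \eqref{demazure}. So Theorem~\ref{trees} gives $H^1(M_L^{\otimes q}\otimes L^k)=0$. Over $\CC$, the bundle $\bigwedge^qM_L$ is a direct summand of $M_L^{\otimes q}$, and the criterion applies.
\end{proof}

\begin{rmk}
The bound in part 3 has to grow linearly with $p$, because $\cO(d)$ on $\PP^n$ fails $N_{3d-2}$ for $n\geq2$ and $d\geq3$ \cite{OP}. In part 2, B{\o}gvad's conjecture (see \cite{Bruns}) predicts quadratic relations even when $\ell(L)=1$. Our proof does not reach that case, since the inner vertices of a path have degree two.
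\end{rmk}

\section{Examples of chiseled varieties}

We first describe a family outside the classes listed in the introduction. Fix $n\geq4$, and start with the fan of $\PP^n$, whose rays are generated by $e_1,\dots,e_n$ and $-(e_1+\cdots+e_n)$. Define
$$v_k=e_k\quad(1\leq k\leq n),\qquad v_k=v_{k-1}+\cdots+v_{k-n}\quad(k>n).$$
For $k=n+1,\dots,n+m$, subdivide the maximal cone spanned by $v_{k-n},\dots,v_{k-1}$ at $v_k$. This blows up a fixed point, and it creates the maximal cone spanned by $v_{k-n+1},\dots,v_k$ that is needed for the next step. The result is a chiseled variety $X_m$ of Picard number $m+1$.

The determinant of $v_k,e_2,\dots,e_n$ is the first coordinate of $v_k$, which grows exponentially with $k$. For $m\geq n$, the polytopes of $X_m$ have more than $2n$ facets, so they are not combinatorial products of simplices. They can also have short edges. Indeed, let $\pi:X_m\to X_{m-1}$ be the last blow-up, with exceptional divisor $D$, and let $H$ be ample on $X_{m-1}$. For large $k$, the bundle $L=\pi^*H^k\otimes\cO(-D)$ is ample and restricts to $\cO(1)$ on $D\cong\PP^{n-1}$. Its polytope has a unimodular simplex as a facet, so no theorem on dilations or long edges applies to it. By Theorem~\ref{main}, this polytope has the integer decomposition property, as does every other lattice polytope with the same normal fan. The theorem applies in the same way to the repeatedly chiseled cubes of \cite{CLNP}.

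A standard example shows that part 1 of Theorem~\ref{main} fails for pairs of nef line bundles. Let $f:X\to\PP^1\times\PP^1$ be the blow-up of all four fixed points. The segment from $(0,0)$ to $(1,1)$ and the segment from $(1,0)$ to $(0,1)$ define nef line bundles $A$ and $B$ on $X$. The point $(1,1)$ lies in the Minkowski sum of the segments, but it is not the sum of a lattice point of each. We can see where the proof breaks down: here $f_*A=\cI_Z\otimes\cO(1,1)$, with $Z$ a pair of fixed points, and $H^1(\cI_Z)\neq0$. So the conclusion of Proposition~\ref{vanishing} fails for $J=0$ and the single mild bundle $\cO(-1,-1)$.

\section{Application: Products of integrally closed monomial ideals}

By a theorem of Zariski, a product of integrally closed ideals in a two-dimensional regular local ring is integrally closed. This is false in higher dimensions. Lipman \cite{Lipman} extended other parts of Zariski's theory to the ideals that become invertible after finitely many blow-ups of points, and the toric case of this theory is studied in \cite{CGL}. The affine case of Theorem~\ref{trees} recovers the product theorem for such ideals under an ampleness hypothesis.

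\begin{corollary}
Let $X\to\mathbb{A}^n$ be a point modification. Let $I_1,\dots,I_r\subseteq\CC[x_1,\dots,x_n]$ be integrally closed monomial ideals such that each $I_i\cO_X$ is an ample invertible sheaf. Then $I_1^{k_1}\cdots I_r^{k_r}$ is integrally closed for all $k_1,\dots,k_r\geq0$. Consequently, the multi-Rees algebra of $I_1,\dots,I_r$ is normal and Cohen--Macaulay.
\end{corollary}

\begin{proof}
The variety $X$ is normal, and it is proper and birational over $\mathbb{A}^n$. So if $I\cO_X$ is invertible, then $H^0(X,I\cO_X)$ is the integral closure of $I$ \cite[Section 9.6]{Laz}.

Let $I$ and $I'$ be integrally closed ideals for which $I\cO_X$ and $I'\cO_X$ are invertible and ample. Theorem~\ref{trees}, applied to a single edge, shows that $I\otimes I'\to H^0(X,II'\cO_X)$ is onto. Hence $II'$ is integrally closed. Since $II'\cO_X$ is again ample, the first assertion follows by induction on $k_1+\cdots+k_r$.

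It follows that the multi-Rees algebra is a normal affine semigroup ring. Such rings are Cohen--Macaulay by Hochster's theorem \cite[Theorem 9.2.9]{CLS}.
\end{proof}

In particular, suppose that the normalized blow-up of an integrally closed monomial ideal is obtained from $\mathbb{A}^n$ by repeatedly blowing up torus-fixed points. Then all powers of the ideal are integrally closed.

\end{document}
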